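\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Cs}{{\mathsf C}}
\newcommand{\Es}{{\mathcal E}}
\newcommand{\Ds}{{\mathcal D}}
\newcommand{\Ps}{{\mathcal P}}
\newcommand{\Bs}{{\mathcal B}}
\newcommand{\Gs}{{\mathcal G}}
\newcommand{\ks}{{\mathcal K}}
\newcommand{\hd}{{\mathcal H}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\KI}{K_{\rm I}}
\newcommand{\KII}{K_{\rm II}}
\newcommand{\KT}{K_{\rm III}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title[Stability of crack fronts]{Energetic stability of crack fronts in mixed mode I+III}
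\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\small{
A flat crack loaded in mixed mode I+III is observed to break up into tilted facets. Under the principle of local symmetry it is known to be linearly unstable when the ratio $\KT/\KI$ of the stress intensity factors is large. We ask whether this instability lowers Griffith's energy.

We prove that it does not. For every Poisson ratio $\nu\in[0,1/2)$ and every value of $\KT/\KI$, pure mode III included, the critically loaded half-plane is a strict minimizer among all cracks, planar or not, whose surface and front have small slope. The threshold on the slope depends only on $\nu$. The conclusion fails for sufficiently auxetic materials. There is a critical ratio $\nu_*\in[(1-\sqrt2)/2,0)$ below which corrugated extensions of a mode III crack, with arbitrarily small slope, release more energy per unit area than Irwin's formula predicts.
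\par
Both facts follow from an explicit formula for the second variation of the three dimensional Griffith energy with respect to simultaneous deformations of the crack and of its front.
}
\end{abstract}
\maketitle
{\small \tableofcontents}

\section{Introduction}
When an opening load (mode I) is combined with a shear parallel to the crack front (mode III), a flat crack in a brittle solid tends to leave its plane and to split into an array of tilted facets. This {\it segmentation} has been documented since the experiments of Sommer \cite{So} and Knauss \cite{Kn}. Pons and Karma \cite{PK} related it, through phase field simulations, to a helical instability of the front. Leblond, Karma and Lazarus \cite{LKL} then showed that Griffith's criterion, combined with the {\it principle of local symmetry} \cite{GS}, admits growing helical modes if
\begin{equation}\label{lkl}
\Big(\frac{\KT}{\KI}\Big)^2>\frac{(1-\nu)(2-3\nu)}{3(2-\nu)-4\sqrt2\,(1-2\nu)},
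\end{equation}
where $\nu$ is the Poisson ratio. Experiments and simulations also show segmentation below this threshold, triggered by perturbations of finite size \cite{Ch,He}. See \cite{LKPV} for further references.
\par
In the variational theory of Francfort and Marigo \cite{FM} there is no separate criterion for the direction of growth: the path is selected by the total energy. In two dimensions the two points of view are known to be in tension \cite{CFM}. In three dimensions the basic question is whether the flat front stops being a local minimizer of the energy when the proportion of mode III is large. To our knowledge this has remained open, even for pure mode III. We answer it for all materials with $\nu\ge0$.
\par
We take the shear modulus equal to one, so that the bulk energy density and the stress are
$$
f(H):=\Big|\frac{H+H^T}{2}\Big|^2+\frac{\nu}{1-2\nu}(\tr H)^2,
\qquad \Cs H:=\partial f(H),\qquad -1<\nu<\tfrac12 .
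$$
The reference crack is the half-plane $\Gamma_0:=\{x\in\R^3: x_2=0,\ x_1\le0\}$. The reference displacement is $u_0:=\KI u^{\rm I}+\KT u^{\rm III}$, where $u^{\rm I}$, $u^{\rm III}$ are the classical crack tip fields recalled in \eqref{modes}, and $(\KI,\KT)\neq(0,0)$. By Irwin's formula its energy release rate is
$$
G:=\tfrac12\big((1-\nu)\KI^2+\KT^2\big).
$$
We assume that the load is critical, i.e., that the toughness equals $G$. Other loads are discussed in Section~\ref{segsec}.
\par
We denote by $\ks_\eps$ the class of all cracks
\begin{equation}\label{class}
\Gamma=\{x\in\R^3\,:\, x_1\le a(x_3),\ x_2=\psi(x_1,x_3)\},
\end{equation}
where $a:\R\to\R$ and $\psi:\{x_1\le a(x_3)\}\to\R$ have compact support and Lipschitz constant at most $\eps$. Only slopes are restricted: amplitudes and wavelengths are arbitrary. A displacement $u$ is {\it admissible} for $\Gamma$ if $u\in H^1(B\setminus\Gamma;\R^3)$ for every ball $B$ and $u=u_0$ outside some ball. We set
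$$
\Delta\Es(u,\Gamma):=\int_B\big[f(\nabla u)-f(\nabla u_0)\big]dx
+G\big[\hd(\Gamma\cap B)-\hd(\Gamma_0\cap B)\big],
$$
which does not depend on $B$ if $B$ is large. Finally $\|a\|_{1/2}^2:=\int_\R|k||\hat a(k)|^2dk$.

\begin{theorem}\label{mainthm}
Let $0\le\nu<1/2$. There exist $\eps^*,c>0$, depending only on $\nu$, such that for all $\KI,\KT$, all $\Gamma\in\ks_{\eps^*}$ and all admissible $u$
\begin{equation}\label{mainineq}
\Delta\Es(u,\Gamma)\ge c\,G\Big(\|a\|_{1/2}^2+\int_{\{x_1<a(x_3)\}}|\nabla\psi|^2\,dx_1dx_3\Big).
\end{equation}
\end{theorem}

Thus the threshold \eqref{lkl} has no energetic counterpart. If segmentation lowers the energy at all, it must do so through a finite tilt or a change of topology.
\par
Some restriction on the Poisson ratio is necessary.

\begin{theorem}\label{auxthm}
There exists $\nu_*$ with $\frac{1-\sqrt2}{2}\le\nu_*<0$ such that the following holds for $\KI=0$.
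\begin{itemize}
\item[(i)] If $\nu_*<\nu<1/2$, inequality \eqref{mainineq} holds on $\ks_{\eps^*}$ for some $\eps^*,c>0$ depending only on $\nu$.
\item[(ii)] If $-1<\nu<\nu_*$, then for every $\eps>0$ there are $\Gamma\in\ks_\eps$ with $\Gamma\supset\Gamma_0$ and an admissible $u$ such that $\Delta\Es(u,\Gamma)<0$.
\end{itemize}
\end{theorem}

In anti-plane elasticity $u^{\rm III}$ is a global minimizer, by the theorem of Bonnet and David \cite{BD} (see also \cite{DDF}). Part (ii) shows that this property can be lost in three dimensions, even against competitors which respect irreversibility.
\par
Let us compare these statements with earlier work. For coplanar cracks ($\psi=0$), the stabilizing effect of front curvature follows from the first order formulas of Rice \cite{Ri} and of Gao and Rice \cite{GR}. A second order variational treatment of coplanar fronts is given in \cite{Eg}. Movchan, Gao and Willis \cite{MGW} computed the first order variation of the stress intensity factors for non-planar perturbations, and this is the basis of \cite{LKL}. These formulas do not determine the second variation of the energy. In mode III the crack faces carry an unbounded stress, and bending them releases bulk energy at the same order as it creates area.
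\par
Second order minimality conditions for the scalar Mumford--Shah functional were developed in \cite{CMM,BM}, for smooth cracks without a free front. For the planar Griffith energy, global minimizers with connected cracks have recently been classified in \cite{LLN}.
\par
Our proof begins by transporting the competitor to the reference domain and expanding the energy to second order. A Fourier transform along the front, together with scaling, reduces the problem to a single Hermitian form in a complex number (the displacement of the front) and a function on the half-line (the deflection of the faces). We compute this form by means of the linearized Eshelby tensor and a Wiener--Hopf factorization (Theorem~\ref{identitythm}). Along the way we recover the formulas of \cite{Ri,GR,MGW}.
\par
The contribution of the faces is then controlled by a weighted inequality for the operator $\sqrt{1-d^2/dr^2}$. Its constant is $8/\pi^2$, and the argument works because this number is less than one.
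\par
We do not decide whether $(u_0,\Gamma_0)$ is a {\it global} minimizer when $\KT\ne0$ and $\nu\ge0$, and we do not compute $\nu_*$ exactly. Non-interpenetration of the faces is not imposed. If $\KI\ge0$, Theorem~\ref{mainthm} holds a fortiori under this constraint, while Theorem~\ref{auxthm}(ii) concerns the unconstrained model.
\smallskip\par
Section~\ref{expsec} contains the expansion of the energy, and Section~\ref{idsec} the computation of the second variation. Theorem~\ref{mainthm} is proved in Section~\ref{minsec}. In Section~\ref{segsec} we draw some consequences for crack growth and prove Theorem~\ref{auxthm}. The weighted inequality is established in Appendix~\ref{app}.

\section{The expansion of the energy}\label{expsec}
Throughout the paper
\begin{equation}\label{const}
m:=1-\nu,\qquad \beta:=\frac{1-2\nu}{2},\qquad \gamma:=\frac{2\nu}{2-\nu},\qquad
d:=1-\frac\gamma2=\frac{2m}{2-\nu},\qquad\kappa:=\frac4{\sqrt{2\pi}}.
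\end{equation}
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $\nu$. We identify $\Gamma_0$ with $\Pi:=\{(r,x_3):r\ge0\}$ through $r=-x_1$. The traces of $h$ from $\{\pm x_2>0\}$ are $h^\pm$, and $[h]:=h^+-h^-$.
\par
Let $(\rho,\theta)$, with $|\theta|<\pi$, be polar coordinates in the $(x_1,x_2)$ plane, and let $e_\rho$ be the radial unit vector. The crack tip fields are
\begin{equation}\label{modes}
\begin{aligned}
u^{\rm I}&:=\tfrac12\sqrt{\tfrac{\rho}{2\pi}}\,(3-4\nu-\cos\theta)\big(\cos\tfrac\theta2,\ \sin\tfrac\theta2,\ 0\big),\\
u^{\rm II}&:=\tfrac12\sqrt{\tfrac{\rho}{2\pi}}\,\big((5-4\nu+\cos\theta)\sin\tfrac\theta2,\ -(1-4\nu+\cos\theta)\cos\tfrac\theta2,\ 0\big),\\
u^{\rm III}&:=2\sqrt{\tfrac{\rho}{2\pi}}\,\big(0,\ 0,\ \sin\tfrac\theta2\big).
\end{aligned}
\end{equation}
They solve the Lam\'e system off $\Gamma_0$ with traction-free faces, and
\begin{equation}\label{jumps0}
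[u^{\rm I}]=\kappa m\sqrt r\,e_2,\qquad [u^{\rm II}]=\kappa m\sqrt r\,e_1,\qquad [u^{\rm III}]=\kappa\sqrt r\,e_3 .
\end{equation}
Set $F:=\nabla u_0$ and $\sigma:=\Cs F$. Then $Fe_3=0$ and $|F|^2\le CG/\rho$. On the faces $\nabla u^{\rm I}$ is skew-symmetric and $\partial_2u^{\rm III}=0$, so that
\begin{equation}\label{facestress}
\sigma^\pm=\mp\frac{\KT}{\sqrt{2\pi r}}\,(e_1\otimes e_3+e_3\otimes e_1).
\end{equation}
Moreover $f(F)=\KI^2f(\nabla u^{\rm I})+\KT^2/(4\pi\rho)$ is even in $x_2$, and $\partial_2 f(F)=0$ on the faces.
\par
The Eshelby tensor $T(H):=f(H)I-H^T\Cs H$ is divergence free along any solution of the Lam\'e system. We write $T_0:=T(F)$. We shall use the classical value of the vector $J$-integral (see \cite{Br}): for $u=\KI u^{\rm I}+\KII u^{\rm II}+\KT u^{\rm III}$ and $\delta>0$,
\begin{equation}\label{Jint}
\int_{-\pi}^{\pi}T(\nabla u)e_\rho\big|_{\rho=\delta}\,\delta\,d\theta
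=\Big(\tfrac12\big(m\KI^2+m\KII^2+\KT^2\big),\ -m\KI\KII,\ 0\Big).
\end{equation}
\par
Let $Y=(\alpha,\varphi):\Pi\to\R^2$ be Lipschitz with compact support, and put
\begin{equation}\label{defX}
X(x):=\big(\alpha(\rho,x_3),\varphi(\rho,x_3),0\big),\qquad A:=\nabla X,\qquad \Phi:={\rm id}+X .
\end{equation}
If $\|\nabla Y\|_\infty\le1/4$, then $\Phi$ is bi-Lipschitz. The displacements admissible for $\Gamma_Y:=\Phi(\Gamma_0)$ are exactly the maps $(u_0+v)\circ\Phi^{-1}$, where $v\in H^1(\R^3\setminus\Gamma_0;\R^3)$ has bounded support. We set
$$
\|(Y,v)\|^2:=\int_{\R^3\setminus\Gamma_0}|\nabla v|^2dx+G\int_\Pi|\nabla Y|^2 .
$$
Polar coordinates give
\begin{equation}\label{weight}
\int_{\R^3}|F|^2|A|^2dx\le CG\int_\Pi|\nabla Y|^2 .
\end{equation}
\par
The transported bulk density is $L(H,A):=f\big(H(I+A)^{-1}\big)\det(I+A)$. With $\tilde H:=H(I+A)^{-1}$, its partial derivatives are $(\Cs\tilde H)\,{\rm cof}(I+A)$ and $T(\tilde H)\,{\rm cof}(I+A)$. Their linearizations at $(F,0)$ in the direction $(\nabla v,A)$ are
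\begin{equation}\label{SigmaTheta}
\Sigma:=\Cs Z+\sigma B,\qquad \Theta:=T'[Z]+T_0B,
\end{equation}
where
$$
Z:=\nabla v-FA,\qquad B:=(\tr A)I-A^T,\qquad T'[Z]:=(\sigma:Z)I-Z^T\sigma-F^T\Cs Z .
$$
The {\it second variation} is the quadratic form
$$
S(Y,v):=\frac12\int_{\R^3\setminus\Gamma_0}\big(\Sigma:\nabla v+\Theta:A\big)dx+\frac G2\int_\Pi|\nabla\varphi|^2 .
$$
Its part quadratic in $v$ is $\int f(\nabla v)$. By \eqref{weight} and Korn's inequality in the two half-spaces,
\begin{equation}\label{garding}
|S(Y,v)|\le C\|(Y,v)\|^2,\qquad S(Y,v)\ge c\int|\nabla v|^2dx-CG\int_\Pi|\nabla Y|^2 .
\end{equation}

\begin{lemma}\label{explem}
If $\|\nabla Y\|_\infty\le\eps\le1/4$ and $u=(u_0+v)\circ\Phi^{-1}$, then
$$
|\Delta\Es(u,\Gamma_Y)-S(Y,v)|\le C\eps\|(Y,v)\|^2 .
$$
\end{lemma}

\begin{proof}
Since $L$ is quadratic in $H$ and smooth in $A$,
$$
L(F+\nabla v,A)-f(F)=\sigma:\nabla v+T_0:A+\tfrac12(\Sigma:\nabla v+\Theta:A)+O\big(\eps(|\nabla v|^2+|F|^2|A|^2)\big).
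$$
We have $\int\sigma:\nabla v\,dx=0$, because $u_0$ is an equilibrium with locally finite energy. Next we integrate $T_0:A$ by parts on $\{\rho>\delta\}\setminus\Gamma_0$. The faces do not contribute, since $[T_0e_2]=[f(F)]e_2=0$. Letting $\delta\to0$ and using \eqref{Jint}, we find
$$
\int T_0:A\,dx=-G\int_\R\alpha(0,x_3)\,dx_3 .
$$
The area element of $\Gamma_Y$ is $1-\partial_r\alpha+\frac12|\nabla\varphi|^2+O(\eps|\nabla Y|^2)$, and $-\int_\Pi\partial_r\alpha=\int_\R\alpha(0,x_3)\,dx_3$. Hence the first order terms cancel, and the conclusion follows from \eqref{weight}.
\end{proof}

The coefficients of $S$ do not depend on $x_3$, so we may take a Fourier transform in this variable. Let $U:=\R^2\setminus((-\infty,0]\times\{0\})$. For $k\ne0$, $y=(\alpha,\varphi)\in H^1((0,\infty);\C^2)$ and $v\in H^1(U;\C^3)$, define $X$, $A$, $\Sigma$, $\Theta$ as above, with $\partial_3$ replaced by $ik$. We put
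$$
S_k(y,v):=\frac12\re\int_U\big(\Sigma:\overline{\nabla v}+\Theta:\overline A\big)+\frac G2\int_0^\infty\big(|\varphi'|^2+k^2|\varphi|^2\big)dr,
\qquad Q_k(y):=\min_v S_k(y,v).
$$
By Korn's inequality the minimum is attained at a unique $v$, and $Q_k$ is a continuous Hermitian form on $H^1$. Plancherel's identity gives
\begin{equation}\label{planch}
S(Y,v)=\frac1{2\pi}\int_\R S_k\big(\hat Y(\cdot,k),\hat v(\cdot,k)\big)dk\ge\frac1{2\pi}\int_\R Q_k\big(\hat Y(\cdot,k)\big)dk .
\end{equation}
Since $F$ is real and homogeneous of degree $-1/2$,
\begin{equation}\label{scaling}
Q_{-k}(\bar y)=Q_k(y),\qquad Q_k(y)=k\,Q_1\big(y(\cdot/k)\big)\qquad\text{for }k>0 .
\end{equation}
It is therefore enough to study $Q_1$.

\section{The second variation and the main identity}\label{idsec}
In this section $k=1$, so that $\nabla=(\partial_1,\partial_2,i)$, and $\nabla':=(\partial_1,\partial_2,0)$. The Fourier transform in $r\in\R$ is $\hat h(\xi):=\int h(r)e^{-i\xi r}dr$, and we set
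$$
s_\pm:=1\pm i\xi,\qquad \omega:=\sqrt{1+\xi^2}=s_+^{1/2}s_-^{1/2}.
$$
We denote by $\Lambda$ the operator with symbol $\omega$. It has the representation
\begin{equation}\label{levy}
\Lambda h(r)=h(r)+{\rm p.v.}\!\int_\R j(r-t)\big(h(r)-h(t)\big)dt,\qquad
j(x):=\frac1\pi\int_1^\infty e^{-|x|\lambda}\sqrt{\lambda^2-1}\,d\lambda .
\end{equation}
See \cite[Theorem 7.12]{LL}; $\pi|x|j(x)$ is the modified Bessel function $K_1(|x|)$.
\par
Given $y=(\alpha,\varphi)\in H^1((0,\infty);\C^2)$, we put $a:=\alpha(0)$, $b:=\varphi(0)$, and
$$
N^2:=\int_0^\infty|\varphi'+\varphi|^2dr=\|\varphi\|^2_{H^1}-|b|^2,\qquad
M:=\int_0^\infty\frac{e^{-r}}{\sqrt{\pi r}}\,\varphi(r)\,dr .
$$
We define functions $g$ and $H$ on $\R$ by
$$
g(r):=\frac{\varphi(r)}{\sqrt{2\pi r}}\,1_{\{r>0\}},\qquad \hat H:=\frac{2\xi\,\hat g}{s_+^{1/2}s_-},
$$
and we introduce the nonnegative forms
$$
\Ps(\varphi):=\int_0^\infty|H|^2dr,\qquad
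\Ds(\varphi):=\frac1\pi\int_0^\infty\!\!\int_0^\infty j(r-t)\frac{e^{-r-t}}{\sqrt{rt}}\,\big|e^r\varphi(r)-e^t\varphi(t)\big|^2dt\,dr .
$$
Both are continuous on $H^1$. For $\Ps$ this follows from $\|H\|_{L^2}\le C\|g\|_{H^{-1/2}}\le C\|g\|_{L^{3/2}}\le C\|\varphi\|_{H^1}$. For $\Ds$ it follows from the inequality
\begin{equation}\label{hardy}
\Ds(\varphi)\le\frac8{\pi^2}N^2,
\end{equation}
which is proved in Lemma~\ref{hardylem}.

\begin{theorem}\label{identitythm}
For every $\nu\in(-1,1/2)$ and every $y\in H^1((0,\infty);\C^2)$,
\begin{equation}\label{identity}
\begin{aligned}
4Q_1(y)={}&m\KI^2\big(N^2+(2-\gamma)|b|^2+|a|^2\big)+\KT^2\big(\Bs_\nu(\varphi)+(1+\gamma)|a|^2\big)\\
&-4\KI\KT\re\big(i\bar a(\sqrt2\beta M-db)\big),
\end{aligned}
\end{equation}
where
$$
\Bs_\nu(\varphi):=N^2-\Ds(\varphi)+\frac{|M|^2}{2m}+4\nu\,\Ps(\varphi).
$$
\end{theorem}

By density we may assume, for the rest of the section, that $y$ is smooth, has compact support and is constant near $r=0$. Then $X=X_0:=(a,b,0)$ near the origin. Let $v$ be the minimizer in the definition of $Q_1(y)$. It satisfies
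\begin{equation}\label{euler}
\int_U\Sigma:\overline{\nabla\zeta}=0\qquad\text{for all }\zeta\in H^1(U;\C^3).
\end{equation}
By elliptic regularity $v$ is smooth up to each face away from the origin, and $\Sigma e_2=0$ there.
\par
We introduce the Eulerian variation $w:=v-FX$. Since $Z=\nabla w+(X\cdot\nabla)F$, and since $\sigma$ and $T_0$ are divergence free, we have
\begin{equation}\label{nulldiv}
(\Sigma-\Cs\nabla w)_{ij}=\partial_l(X_l\sigma_{ij}-X_j\sigma_{il}),\qquad
(\Theta-T'[\nabla w])_{ij}=\partial_l\big(X_l(T_0)_{ij}-X_j(T_0)_{il}\big).
\end{equation}
Both right-hand sides are divergence free. Hence $w$ solves the Lam\'e system in $U$. Then $\Div T'[\nabla w]=0$ by polarization, and so $\Div\Theta=0$ in $U$.

\begin{lemma}\label{tiplem}
Let $R:=i(X_0\otimes e_3-e_3\otimes X_0)$. There are $c_{\rm I},c_{\rm II},c_{\rm III}\in\C$ such that near the origin
\begin{equation}\label{tipexp}
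v=Ru_0+c_{\rm I}u^{\rm I}+c_{\rm II}u^{\rm II}+c_{\rm III}u^{\rm III}+v_{\rm reg},
\end{equation}
with $v_{\rm reg}\in W^{2,p}$ on a slit disc for every $p<2$. Up to errors $o(r^{1/2})$ as $r\to0^+$,
\begin{equation}\label{jumps}
\begin{aligned}
\kappa^{-1}[w_1]&=-\tfrac12m\KI b\,r^{-1/2}+(mc_{\rm II}+i\KT a)\,r^{1/2},\\
\kappa^{-1}[w_2]&=\tfrac12m\KI a\,r^{-1/2}+(mc_{\rm I}+i\KT b)\,r^{1/2},\\
\kappa^{-1}[w_3]&=\tfrac12\KT a\,r^{-1/2}+(c_{\rm III}-im\KI b)\,r^{1/2}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Near the origin $A=iX_0\otimes e_3$. Thus $\tr A=0$, $FA=FR$ and $R+A^T=A$. With $\tilde v:=v-Ru_0$ we get
\begin{equation}\label{Ztip}
Z=RF-FR+\nabla'\tilde v+iv\otimes e_3 .
\end{equation}
By isotropy $\Cs(RF-FR)=R\sigma-\sigma R$, so that
$$
\Sigma=R\sigma-i(\sigma X_0)\otimes e_3+\Cs\nabla'\tilde v+i\Cs(v\otimes e_3).
$$
The first two terms have zero planar divergence and zero traction on the faces. By \eqref{euler}, $\tilde v$ is therefore an $H^1$ solution of the systems of plane and anti-plane elasticity in a slit disc. The body force is in $L^2$, and the tractions on the faces are traces of $H^1$ functions.
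\par
We now use a classical result \cite{Ko,Gr}: near the tip, every such solution is a linear combination of $u^{\rm I},u^{\rm II},u^{\rm III}$ plus a function which is in $W^{2,p}$ for all $p<2$. This gives \eqref{tipexp}.
\par
By the Sobolev embedding $[v_{\rm reg}]=O(r^\lambda)$ for every $\lambda<1$. On the faces $\partial_2u_0=-(\partial_1u_{0,2})e_1$, and therefore
$$
-[FX_0]=a\,\partial_r[u_0]-b\,\partial_r[u_{0,2}]\,e_1 .
$$
Also $Ru_0=iu_{0,3}X_0-i(X_0\cdot u_0)e_3$. Then \eqref{jumps} follows from \eqref{jumps0}.
\end{proof}

Let $e(r)$, for $r>0$, be the mean of the two traces of the shear strain $\partial_1w_3+iw_1$. We also set
\begin{equation}\label{defJ}
J_1:=m\KI c_{\rm I}+\KT c_{\rm III},\qquad J_2:=-m\KI c_{\rm II}.
\end{equation}
The next lemma computes the traces of $w$. Formulas \eqref{cI}--\eqref{cIII} are those of \cite{Ri,GR,MGW}. We include their proof because the same computation yields $e$.

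\begin{lemma}\label{whlem}
We have
\begin{align}
mc_{\rm I}&=-\tfrac12m\KI a-i\KT(2mb-\sqrt2\beta M),\label{cI}\\
mc_{\rm II}&=\tfrac12(1-\gamma)m\KI b-id\KT a,\label{cII}\\
c_{\rm III}&=-\tfrac12(1+\gamma)\KT a+idm\KI b .\label{cIII}
\end{align}
The function $e$ is bounded on $(0,\infty)$, and
\begin{equation}\label{facepair}
\int_0^\infty\bar g\,e\,dr=\KT\Big(-\int_0^\infty\bar g\,\Lambda g\,dr+\nu\Ps(\varphi)+\frac{|M|^2}{8m}\Big)+\frac{i\beta}{\sqrt2}\KI a\overline M .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: reduction to a half-plane.} Note that $\nabla w$ is integrable near the origin. Let $\zeta\in H^1(U;\C^3)$ have bounded support and be smooth on each closed half-plane. We insert the first formula of \eqref{nulldiv} in \eqref{euler} and integrate by parts. No term arises at the origin, because $\sigma=O(\rho^{-1/2})$. By \eqref{facestress} we obtain
\begin{equation}\label{weakw}
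\int_U\Cs\nabla w:\overline{\nabla\zeta}=\int_0^\infty\varphi\,[\sigma:\overline{\nabla\zeta}]\,dr
=-\KT\sum_\pm\int_0^\infty g\,\overline{(\partial_1\zeta_3+i\zeta_1)^\pm}\,dr .
\end{equation}
We split $w$ into a symmetric part ($w_1,w_3$ even in $x_2$ and $w_2$ odd) and an antisymmetric part, and restrict each of them to $\{x_2>0\}$. For either part, let $h$ be its trace and let $t$ be the force acting on the boundary. We write $h_\tau:=(-h_1,h_3)$ and $t_\tau:=(-t_1,t_3)$ for the tangential components in the coordinates $(r,x_3)$. Since $FX=O(\rho^{-1/2})$, we have $h\in H^{-\delta}(\R)$ for all $\delta>0$.
\par
With $\eta:=(\xi,1)$, the Boussinesq--Cerruti formulas \cite[Chapter 3]{Jo} read
\begin{equation}\label{cerruti}
\hat h_\tau=\frac1\omega\Big(\hat t_\tau-\nu\frac{\eta\cdot\hat t_\tau}{\omega^2}\eta\Big)+\frac{i\beta\hat t_2}{\omega^2}\eta,
\qquad
\hat h_2=\frac{m\hat t_2}{\omega}-\frac{i\beta\,\eta\cdot\hat t_\tau}{\omega^2}.
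\end{equation}
\par
Call the transform of a distribution in $\bigcup_sH^s(\R)$ a {\it plus function} if the distribution is supported in $\{r\ge0\}$, and a {\it minus function} if it is supported in $\{r\le0\}$. We use the following standard facts.
\begin{itemize}
\item[(a)] Plus functions extend holomorphically to $\{{\rm Im}\,\xi<0\}$ and are preserved by multiplication by powers of $s_+$. The symmetric statement holds for minus functions and $s_-$. A function of both kinds is a polynomial.
\item[(b)] If $W$ is a minus function, the inverse transform of $W/s_+$ equals $W(i)e^{-r}$ for $r>0$. If $W$ is a plus function, that of $W/s_-$ equals $W(-i)e^{r}$ for $r<0$.
\item[(c)] The inverse transforms of $s_+^{-1/2}$ and $s_+^{-3/2}$ are $e^{-r}/\sqrt{\pi r}$ and $2e^{-r}\sqrt{r/\pi}$ for $r>0$, and vanish for $r<0$.
\end{itemize}
\smallskip\par
{\it Step 2: the antisymmetric part.} Here $\hat h_\tau$ is a plus function, since $h_\tau=\frac12(-[w_1],[w_3])$. By \eqref{weakw}, $t_2=0$ and $\hat t_\tau$ is a minus function. Inverting \eqref{cerruti},
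$$
\hat t_\tau=\omega\hat h_\tau+\frac\nu m\,\frac{\eta\cdot\hat h_\tau}{\omega}\,\eta .
$$
Taking components along $\eta$ and $\eta^\perp$, we see that $s_+^{1/2}\eta\cdot\hat h_\tau$ and $s_+^{1/2}\eta^\perp\cdot\hat h_\tau$ are both plus and minus functions. They are polynomials, of degree at most one because $h\in H^{-\delta}$.
\par
Write $h_\pm:=-h_1\pm ih_3$, and define $t_\pm$ in the same way. Then $s_+^{3/2}\hat h_+$ and $s_+^{1/2}s_-\hat h_-$ are polynomials of degree at most one. Since $\hat h_-$ is holomorphic at $\xi=-i$,
$$
\hat h_-=C_2s_+^{-1/2},\qquad \hat h_+=C_1s_+^{-1/2}+C_0s_+^{-3/2}.
$$
Consequently
$$
\hat t_+=\omega\Big[\Big(1+\frac\nu{2m}\Big)\hat h_+-\frac{\nu}{2m}\frac{s_-}{s_+}\hat h_-\Big]
=s_-^{1/2}\Big[\Big(1+\frac\nu{2m}\Big)\Big(C_1+\frac{C_0}{s_+}\Big)-\frac{\nu}{2m}\frac{s_-}{s_+}C_2\Big].
$$
This function has no pole at $\xi=i$, which forces $C_0=\gamma C_2$.
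\par
Let $2\kappa^{-1}h_\tau=(p_r,p_3)r^{-1/2}+(q_r,q_3)r^{1/2}+o(r^{1/2})$. By (c), the formulas for $\hat h_\pm$ give
$$
q_r=-(1-\gamma)p_r-i\gamma p_3,\qquad q_3=-(1+\gamma)p_3-i\gamma p_r .
$$
By \eqref{jumps} we have $p_r=\frac12m\KI b$, $p_3=\frac12\KT a$, $q_r=-mc_{\rm II}-i\KT a$ and $q_3=c_{\rm III}-im\KI b$. This proves \eqref{cII} and \eqref{cIII}.
\smallskip\par
{\it Step 3: the symmetric part.} Now $\hat h_2$ is a plus function, since $h_2=\frac12[w_2]$. By \eqref{weakw}, $\hat t_2$ is a minus function and $\hat t_\tau=-i\KT\hat g\,(1,\xi)$. The second formula of \eqref{cerruti} becomes
$$
s_+^{1/2}\hat h_2=m\,s_-^{-1/2}\hat t_2-\beta\KT\hat H .
$$
Let $H_\pm:=H1_{\{\pm r>0\}}$. By (a), and since $h\in H^{-\delta}$, there is a constant $C_3$ such that
\begin{equation}\label{whsol}
\hat h_2=s_+^{-1/2}\big(C_3-\beta\KT\hat H_+\big),\qquad m\hat t_2=s_-^{1/2}\big(C_3+\beta\KT\hat H_-\big).
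\end{equation}
Since $\hat g(-i)=M/\sqrt2$, fact (b) gives $H(r)=-iMe^r$ for $r<0$. Thus
\begin{equation}\label{Hminus}
\hat H_-=-\frac{iM}{s_-},\qquad \|H\|_{L^2}^2=\Ps(\varphi)+\tfrac12|M|^2 .
\end{equation}
Since $\varphi$ is smooth, for some constant $C_4$
\begin{equation}\label{gexp}
\hat g=\frac b{\sqrt2}\,s_+^{-1/2}+C_4\,s_+^{-3/2}+O(\omega^{-5/2}).
\end{equation}
Hence $\hat H_+=i(\sqrt2b-M)/s_++O(\omega^{-2})$, and \eqref{whsol} yields
$$
\sqrt\pi\,h_2=C_3r^{-1/2}-\big(C_3+2i\beta\KT(\sqrt2b-M)\big)r^{1/2}+o(r^{1/2}).
$$
Comparing with \eqref{jumps}, we find $C_3=m\KI a/\sqrt2$ and
$$
mc_{\rm I}+i\KT b=-\tfrac12m\KI a-i\beta\KT(2b-\sqrt2M).
$$
This is \eqref{cI}, because $1+2\beta=2m$.
\smallskip\par
{\it Step 4: the strain on the faces.} The function $e$ is the restriction to $\{r>0\}$ of the distribution whose transform is $-i(1,\xi)\cdot\hat h_\tau$, where $h$ is the trace of the symmetric part. By \eqref{cerruti} this transform equals
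$$
\KT\Big(-\omega+\frac{4\nu\xi^2}{\omega^3}\Big)\hat g+\frac{2\beta\xi\,\hat t_2}{\omega^2}.
$$
By \eqref{whsol}, \eqref{Hminus} and (b), the last term contributes
$$
\Big(i\beta\KI a+\frac{\beta^2\KT M}{\sqrt2\,m}\Big)e^{-r}\qquad\text{for }r>0 .
$$
By \eqref{gexp}, (a) and (b), $\Lambda g$ is bounded on $(0,\infty)$. Moreover $\xi^2\hat g/\omega^3$ is integrable. So $e$ is bounded.
\par
We now multiply by $\bar g$ and integrate. Since $|\hat H|^2=4\xi^2|\hat g|^2/\omega^3$, the term containing $4\nu$ gives $\nu\KT\|H\|^2_{L^2}$. Then \eqref{facepair} follows from \eqref{Hminus} and the identity $\nu+\beta^2/m=1/(4m)$.
\end{proof}

\begin{lemma}\label{bdrylem}
We have
\begin{equation}\label{bdry}
2Q_1(y)=G\|\varphi\|_{H^1}^2+2\KT\re\int_0^\infty\bar g\,e\,dr-\re\big(\bar aJ_1+\bar bJ_2\big).
\end{equation}
\end{lemma}

\begin{proof}
Taking $\zeta=v$ in \eqref{euler}, we get $2Q_1(y)=G\|\varphi\|^2_{H^1}+\re\int_U\Theta:\overline A$. Since $\Div\Theta=0$,
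\begin{equation}\label{parts}
\int_{U\cap\{\rho>\delta\}}\Theta:\overline A=-\int_\delta^\infty\overline X\cdot[\Theta e_2]\,dr-\int_{\{\rho=\delta\}}\overline{X_0}\cdot\Theta e_\rho\,ds
\end{equation}
for small $\delta$.
\par
We first consider the faces. From \eqref{SigmaTheta},
$$
\Theta=(\sigma:Z)I+f(F)B-Z^T\sigma-F^T\Sigma .
$$
On the faces $\sigma e_2=\Sigma e_2=0$, while $f(F)$, $\nabla f(F)$ and $B$ have no jump. Therefore
$$
[\Theta e_2]=[\sigma:\nabla w]\,e_2=-\frac{2\KT}{\sqrt{2\pi r}}\,e(r)\,e_2 .
$$
So the first term on the right of \eqref{parts} tends to $2\KT\int_0^\infty\bar ge\,dr$.
\par
On the circle we use \eqref{Ztip} and \eqref{tipexp}. By isotropy $T'[RF-FR]=RT_0-T_0R$. Hence
$$
\Theta=RT_0-i(T_0X_0)\otimes e_3+T'\big[\nabla'(c_{\rm I}u^{\rm I}+c_{\rm II}u^{\rm II}+c_{\rm III}u^{\rm III})\big]+T'[E],
$$
where $E:=\nabla'v_{\rm reg}+iv\otimes e_3$ is in $L^q$ near the origin for every $q<\infty$.
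\par
By \eqref{Jint} the first term contributes $G\,\overline{X_0}\cdot Re_1=0$ to the integral over the circle. The second term annihilates $e_\rho$. The third contributes $\bar aJ_1+\bar bJ_2$, as one sees by differentiating \eqref{Jint} with respect to the stress intensity factors. Finally $\int_{\{\rho<\delta\}}|F||E|=o(\delta)$ by H\"older's inequality with $q>4$. So the contribution of the last term tends to zero along a sequence $\delta\to0$, and \eqref{bdry} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identitythm}]
Since $m(2-d)=d$, formulas \eqref{defJ}--\eqref{cIII} give
$$
\begin{aligned}
J_1&=-\tfrac12\big(m\KI^2+(1+\gamma)\KT^2\big)a+i\KI\KT(\sqrt2\beta M-db),\\
J_2&=-\tfrac12(1-\gamma)m\KI^2b+id\KI\KT a .
\end{aligned}
$$
By Lemma~\ref{gslem}, $4\re\int_0^\infty\bar g\Lambda g\,dr=|b|^2+\Ds(\varphi)$. Thus \eqref{facepair} yields
$$
4\KT\re\int_0^\infty\bar ge\,dr=\KT^2\Big(-|b|^2-\Ds(\varphi)+4\nu\Ps(\varphi)+\frac{|M|^2}{2m}\Big)-2\sqrt2\beta\KI\KT\re(i\bar aM).
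$$
We insert these expressions in \eqref{bdry}. Since $2G\|\varphi\|^2_{H^1}=(m\KI^2+\KT^2)(N^2+|b|^2)$ and $\re(i\bar ba)=-\re(i\bar ab)$, we obtain \eqref{identity}.
\end{proof}

\section{The minimality result}\label{minsec}
We first check that coercivity of $Q_1$ is all that is needed.

\begin{proposition}\label{critprop}
Let $\nu\in(-1,1/2)$, and assume that for some $c_0>0$
\begin{equation}\label{coercive}
Q_1(y)\ge c_0G\big(|a|^2+\|\varphi\|^2_{H^1}\big)\qquad\text{for all }y\in H^1((0,\infty);\C^2).
\end{equation}
Then \eqref{mainineq} holds on $\ks_{\eps^*}$, with $\eps^*$ and $c$ depending only on $\nu$ and $c_0$.
\end{proposition}

\begin{proof}
Let $\Gamma\in\ks_\eps$ be as in \eqref{class}, with $\eps$ small. Fix $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$, and set
$$
\alpha_0(r,x_3):=\int\eta(s)\,a(x_3-rs)\,ds .
$$
Then $|\nabla\alpha_0|\le C\eps$, and Plancherel's identity gives $\int_\Pi|\nabla\alpha_0|^2\le C\|a\|^2_{1/2}$.
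\par
Since $a$ has compact support, $\alpha_0=O(1/|(r,x_3)|)$ at infinity. Multiplying by a cut-off function at a large enough scale, we obtain $\alpha$ with compact support such that
$$
\alpha(0,\cdot)=a,\qquad|\nabla\alpha|\le C\eps,\qquad\int_\Pi|\nabla\alpha|^2\le C\|a\|^2_{1/2}.
$$
The map $(r,x_3)\mapsto(\alpha(r,x_3)-r,x_3)$ is $2$-bi-Lipschitz from $\Pi$ onto $\{x_1\le a(x_3)\}$. Let $\varphi$ be the composition of $\psi$ with this map, and let $Y:=(\alpha,\varphi)$. Then $\Gamma=\Gamma_Y$ and $\|\nabla Y\|_\infty\le C\eps$, and $\int_\Pi|\nabla\varphi|^2$ is comparable to $\int|\nabla\psi|^2$.
\par
Write an admissible displacement as $u=(u_0+v)\circ\Phi^{-1}$. In the rest of the proof constants may also depend on $c_0$. By \eqref{planch}, \eqref{scaling} and \eqref{coercive},
$$
S(Y,v)\ge cG\Big(\|a\|^2_{1/2}+\int_\Pi|\nabla\varphi|^2\Big)\ge cG\int_\Pi|\nabla Y|^2 .
$$
A convex combination of this inequality with \eqref{garding} gives $S(Y,v)\ge c\|(Y,v)\|^2$. For small $\eps$, Lemma~\ref{explem} then yields $\Delta\Es(u,\Gamma)\ge\frac12S(Y,v)$, which proves \eqref{mainineq}.
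\end{proof}

The coupling term in \eqref{identity} is controlled by the following lemma.

\begin{lemma}\label{couplem}
Let $0\le\nu<1/2$, and set
$$
A_1:=N^2+(2-\gamma)|b|^2,\qquad A_3:=\Big(1-\frac8{\pi^2}\Big)N^2+\frac{|M|^2}{2m},\qquad
\ell:=\frac{\sqrt2\beta M-db}{\sqrt m}.
$$
Then $A_1$ and $A_3$ are bounded below by $c\|\varphi\|^2_{H^1}$, and
\begin{equation}\label{coup}
2|\ell|\le\sqrt{(1+\gamma)A_1}+2\nu\sqrt{A_3}.
\end{equation}
\end{lemma}

\begin{proof}
Put $h:=\varphi'+\varphi$, so that $\varphi(r)=be^{-r}+\int_0^re^{z-r}h(z)\,dz$. Then $M=b/\sqrt2+\vartheta$, where
$$
\vartheta=\int_0^\infty h(z)\,\frac{e^{-z}}{\sqrt\pi}\int_0^\infty\frac{e^{-2t}}{\sqrt{z+t}}\,dt\,dz,
\qquad|\vartheta|\le\int_0^\infty|h(z)|\frac{e^{-z}}{\sqrt2}\,dz\le\frac N2 .
$$
In particular $|b|\le\sqrt2(|M|+N/2)$. Since $\gamma<1$, the lower bounds for $A_1$ and $A_3$ follow.
\par
Using $4\beta=2m-2\nu$ and $2d/m=2+\gamma$, we can write
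$$
2\ell=-2\nu\frac M{\sqrt{2m}}-\sqrt m\,(1+\gamma)\,b+\sqrt{2m}\,\vartheta .
$$
The first term has modulus at most $2\nu\sqrt{A_3}$. By the Cauchy--Schwarz inequality, the squared modulus of the sum of the other two is at most
$$
(1+\gamma)A_1\Big(\frac{m(1+\gamma)}{2-\gamma}+\frac m{2(1+\gamma)}\Big)
=(1+\gamma)A_1\Big(\frac{2+\nu}4+\frac{2-\nu}{4}\cdot\frac{2-2\nu}{2+\nu}\Big).
$$
The last bracket is at most one because $\nu\ge0$. This proves \eqref{coup}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Proposition~\ref{critprop} it suffices to prove \eqref{coercive}, with $c_0$ depending only on $\nu$. Let $p:=\sqrt m|\KI|$ and $q:=|\KT|$, so that $p^2+q^2=2G$. Since $\nu\ge0$, inequality \eqref{hardy} gives $\Bs_\nu(\varphi)\ge A_3$. Hence, by \eqref{identity},
\begin{equation}\label{lower}
4Q_1(y)\ge p^2A_1+q^2A_3+\big(p^2+(1+\gamma)q^2\big)|a|^2-4pq|a||\ell| .
\end{equation}
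By \eqref{coup},
$$
4pq|a||\ell|\le p^2A_1+(1+\gamma)q^2|a|^2+2\nu\big(q^2A_3+p^2|a|^2\big).
$$
Therefore
\begin{equation}\label{first}
4Q_1(y)\ge(1-2\nu)\big(q^2A_3+p^2|a|^2\big).
\end{equation}
On the other hand $|\ell|\le C\|\varphi\|_{H^1}$, so \eqref{lower} also gives
\begin{equation}\label{second}
4Q_1(y)\ge(c_1G-Cpq)\big(|a|^2+\|\varphi\|^2_{H^1}\big),
\end{equation}
with $c_1>0$ depending only on $\nu$. If $Cpq\le c_1G/2$, then \eqref{coercive} follows from \eqref{second}. Otherwise both $p^2$ and $q^2$ are at least $cG$, and \eqref{coercive} follows from \eqref{first}.
\end{proof}

\begin{remark}
{\rm {\bf (Pure mode I)}
If $\KT=0$, formula \eqref{identity} gives \eqref{coercive} for every $\nu\in(-1,1/2)$. So the opening mode is a strict local minimizer for all isotropic materials.
}
\end{remark}

\begin{remark}
{\rm {\bf (The helical modes)}
The growing modes of \cite{LKL} correspond to $\varphi=be^{-\lambda r}$ with $\lambda>0$. For $\nu\ge0$ the form $Q_1$ is positive on all of them. There is no contradiction with \cite{LKL}: Griffith's criterion is imposed there at first order in the amplitude, whereas $Q_1$ measures the energy balance at second order.
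}
\end{remark}

\section{Qualitative properties of crack segmentation}\label{segsec}
We now consider only cracks which contain $\Gamma_0$, as irreversibility requires. The largest energy release rate that can be obtained with slopes at most $\eps$ is
$$
\Gs_\eps:=\sup\left\{\frac{\int[f(\nabla u_0)-f(\nabla u)]\,dx}{\hd(\Gamma\setminus\Gamma_0)}\ :\ \Gamma\in\ks_\eps,\ \Gamma\supsetneq\Gamma_0,\ u\text{ admissible}\right\}.
$$
The quotient in this definition equals $G-\Delta\Es(u,\Gamma)/\hd(\Gamma\setminus\Gamma_0)$.
\par
We fix a smooth function $\zeta\ge0$ with compact support in $\Pi$, equal to one on $[0,1]\times[-1,1]$, and we put $\zeta_L(r,x_3):=\zeta(r/L,x_3/L)$. Note that $\int_\Pi|\nabla\zeta_L|^2$ does not depend on $L$.

\subsection{Materials with nonnegative Poisson ratio}
For these materials Irwin's formula is not improved by non-planar extensions of small slope. In fact such extensions make the material appear tougher.

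\begin{proposition}
Let $0\le\nu<1/2$ and $0<\eps\le\eps^*$. Then $\Gs_\eps=G$.

Moreover, let the toughness $G_c>0$ be arbitrary. Suppose that passing from $(u_0,\Gamma_0)$ to $(u,\Gamma)$, with $\Gamma_0\subsetneq\Gamma\in\ks_{\eps^*}$ and $u$ admissible, does not increase the total energy. Then
$$
\frac{G-G_c}{G}\ge\frac{c}{\hd(\Gamma\setminus\Gamma_0)}\Big(\|a\|^2_{1/2}+\int|\nabla\psi|^2\Big)>0 .
$$
\end{proposition}

\begin{proof}
Theorem~\ref{mainthm} gives $\Gs_\eps\le G$. For the converse take $Y=(\zeta_L,0)$ and $v=0$. The added area is at least $2L$, while $|\Delta\Es|\le CG$ by Lemma~\ref{explem} and \eqref{garding}. Letting $L\to\infty$ we get $\Gs_\eps\ge G$.
\par
The change in total energy for the toughness $G_c$ is $\Delta\Es(u,\Gamma)-(G-G_c)\hd(\Gamma\setminus\Gamma_0)$. So the second statement follows from \eqref{mainineq}.
\end{proof}

In particular, a corrugation of small slope can grow only at a load above Griffith's threshold for the flat crack. The excess is at least proportional to the mean square slope of the new surface.

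\subsection{Auxetic materials}
For $\nu<0$ the term $4\nu\Ps$ in $\Bs_\nu$ is negative, and eventually it prevails.

\begin{proof}[Proof of Theorem \ref{auxthm}]
If $\KI=0$, identity \eqref{identity} reads
$$
2Q_1(y)=G\big(\Bs_\nu(\varphi)+(1+\gamma)|a|^2\big),\qquad 1+\gamma=\frac{2+\nu}{2-\nu}>0 .
$$
The quantities $N$, $M$, $\Ds$ and $\Ps$ do not depend on $\nu$. Hence $\Bs_\nu$ is continuous and nondecreasing in $\nu$. Define
$$
\nu_*:=\inf\{\nu\in(-1,\tfrac12)\,:\,\Bs_\nu\ge0\text{ on }H^1\}.
$$
By \eqref{hardy} and Lemma~\ref{couplem}, $\Bs_0$ is coercive, so $\nu_*<0$.
\par
For $\varphi=e^{-r}$ we have $N=\Ds=0$ and $M=1/\sqrt2$. Moreover $\hat H=\sqrt2\,\xi/\omega^2$, so $\|H\|^2_{L^2}=1/2$. Formula \eqref{Hminus} extends to all of $H^1$ by continuity, and it gives $\Ps=1/4$. Thus
$$
\Bs_\nu(e^{-r})=\frac{1+4\nu-4\nu^2}{4(1-\nu)} .
$$
This is negative for $\nu<(1-\sqrt2)/2$, and therefore $\nu_*\ge(1-\sqrt2)/2$.
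\smallskip\par
(i) If $\nu>\nu_*$, then $\Bs_\nu\ge\Bs_\nu-\Bs_{\nu_*}\ge c(|M|^2+\Ps)$. By \eqref{hardy} we also have
$$
(1-8/\pi^2)N^2\le\Bs_\nu+4|\nu|\Ps\le C\Bs_\nu .
$$
Since $|b|\le\sqrt2(|M|+N/2)$, we obtain \eqref{coercive}, and Proposition~\ref{critprop} applies.
\smallskip\par
(ii) If $\nu<\nu_*$, by density there are a smooth $y=(0,\varphi)$ and $v\in H^1(U;\C^3)$ with $S_1(y,v)<0$, both supported in $\{\rho<\rho_0\}$ for some $\rho_0$. From now on constants may depend on $y$, $v$, $\rho_0$ and $G$.
\par
Fix $\chi\in C^\infty_c(-1,1)$ with $\chi\not\equiv0$. For $L\ge\rho_0$ set
$$
(Y_L,v_L):=\chi(x_3/L)\,\re\big(e^{ix_3}(y,v)\big).
$$
Then $\|(Y_L,v_L)\|^2\le CL$, and for large $L$
$$
S(Y_L,v_L)=\frac L2\Big(\int\chi^2\Big)S_1(y,v)+O(1)\le-cL .
$$
To respect irreversibility, we move this corrugation ahead of the original front. For $t>0$ let
$$
Y:=tY_L+(\rho_0\zeta_L,0),\qquad u:=(u_0+tv_L)\circ\Phi^{-1}.
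$$
We have $\|\nabla Y\|_\infty\le C(t+1/L)$, so $\Gamma_Y\in\ks_\eps$ if $t$ is small and $L$ is large.
\par
The points of $\Gamma_0$ at which the second component of $Y$ is not zero satisfy $r<\rho_0$ and $|x_3|<L$. They are sent by $\Phi$ into $\{x_1>0\}$. Since $\zeta_L\ge0$, it follows that $\Gamma_Y\supset\Gamma_0$.
\par
The function $\zeta_L$ is constant on the supports of $Y_L$ and $v_L$. Hence
$$
S(Y,tv_L)=t^2S(Y_L,v_L)+S\big((\rho_0\zeta_L,0),0\big)\le-ct^2L+C .
$$
By Lemma~\ref{explem},
$$
\Delta\Es(u,\Gamma_Y)\le-ct^2L+C+C(t+1/L)(t^2L+1).
$$
This is negative if we first fix $t$ small and then take $L$ large.
\end{proof}

\begin{remark}
{\rm {\bf (Failure of Irwin's formula)}
If $\nu<\nu_*$ and $\KI=0$, then $\Gs_\eps>G$ for every $\eps>0$. For a toughness $G_c\in(G,\Gs_\eps)$, the flat crack is strictly below Griffith's threshold. Nevertheless it violates the unilateral minimality condition of \cite{FM}.
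}
\end{remark}

\appendix
\section{A weighted inequality on the half-line}\label{app}
We prove here the two facts about $\Ds$ used in Section~\ref{idsec}. Bounding $\sqrt{\lambda^2-1}$ by $\lambda$ in \eqref{levy}, we get
\begin{equation}\label{jbound}
0\le j(x)\le\frac{(1+|x|)e^{-|x|}}{\pi x^2}\le\frac1{\pi x^2}.
\end{equation}
Moreover $x^2j(x)\to1/\pi$ as $x\to0$. Let $g_*(r):=r^{-1/2}e^{-r}1_{\{r>0\}}$. Given $\varphi$, we write $\chi(r):=e^r\varphi(r)$.

\begin{lemma}\label{hardylem}
Inequality \eqref{hardy} holds for every $\varphi\in H^1((0,\infty);\C)$.
\end{lemma}

\begin{proof}
Let $h:=\varphi'+\varphi=e^{-r}\chi'$. For $0<t<r$ and $x:=r-t$, the Cauchy--Schwarz inequality gives
$$
|\chi(r)-\chi(t)|^2\le\int_t^r\frac{e^{2z}}{\sqrt z}\,dz\int_t^r\sqrt z\,|h(z)|^2dz .
$$
Since $e^{2z}$ increases and $z^{-1/2}$ decreases, Chebyshev's integral inequality yields
$$
\int_t^r\frac{e^{2z}}{\sqrt z}\,dz\le e^{r+t}\,\frac{\sinh x}{x}\cdot2(\sqrt r-\sqrt t).
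$$
By \eqref{jbound} and the elementary inequality $(1+x)(1-e^{-2x})\le2x$, we have $j(x)\sinh(x)/x\le1/(\pi x^2)$. Therefore
$$
\Ds(\varphi)\le\frac4{\pi^2}\int_0^\infty|h(z)|^2\sqrt z\int_z^\infty\!\!\int_0^z\frac{\sqrt r-\sqrt t}{(r-t)^2\sqrt{rt}}\,dt\,dr\,dz .
$$
With $r=z\lambda^2$ and $t=z\lambda^2\tau^2$, the inner double integral, multiplied by $\sqrt z$, becomes
$$
4\int_0^1\frac1{(1-\tau)(1+\tau)^2}\int_1^{1/\tau}\frac{d\lambda}{\lambda^2}\,d\tau=4\int_0^1\frac{d\tau}{(1+\tau)^2}=2 .
$$
This proves \eqref{hardy}.
\end{proof}

The second fact is a ground state representation, in the sense of \cite{FLS}. The singularity of $g_*$ produces an additional term at the origin.

\begin{lemma}\label{gslem}
If $\varphi$ is smooth, has compact support and equals $b$ near $r=0$, then
$$
4\int_0^\infty\bar g\,\Lambda g\,dr=|b|^2+\Ds(\varphi).
$$
\end{lemma}

\begin{proof}
The transform of $\Lambda g_*$ is $\sqrt\pi\,s_-^{1/2}$, so $\Lambda g_*=0$ on $(0,\infty)$. Since $g=\chi g_*/\sqrt{2\pi}$, formula \eqref{levy} gives
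$$
4\int_\delta^\infty\bar g\,\Lambda g\,dr=\frac2\pi\int_\delta^\infty{\rm p.v.}\!\int_0^\infty j(r-t)\,g_*(r)g_*(t)\,\overline{\chi(r)}\big(\chi(r)-\chi(t)\big)\,dt\,dr
$$
for every $\delta>0$. On the region $\{t>\delta\}$ we symmetrize in $r$ and $t$. The result tends to $\Ds(\varphi)$ as $\delta\to0$.
\par
On the region $\{t<\delta\}$ we rescale both variables by $\delta$. The function $\chi$ is bounded and Lipschitz, with $\chi(0)=\chi'(0)=b$. By \eqref{jbound} and dominated convergence, this part tends to
$$
\frac{2|b|^2}{\pi^2}\int_1^\infty\!\!\int_0^1\frac{dt\,dr}{(r-t)\sqrt{rt}}
=\frac{8|b|^2}{\pi^2}\sum_{n\ge0}\frac1{(2n+1)^2}=|b|^2 .\qedhere
$$
\end{proof}

\end{document}
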